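\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\dotp}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\fr}{\mathfrak}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\argmin}{argmin}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[$L_1$-Penalization via Random Rounding]
{$L_1$-Penalized Functional Regression:\\
a Short Proof of the Sharp Oracle Inequality}
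\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp oracle inequality of Koltchinskii and Minsker
for the continuous LASSO with subgaussian design. The only concentration result
used is Bernstein's inequality for sums of real random variables. A union bound
over a lattice and two independent random roundings produce one bilinear
estimate, which controls every random term in the problem. The argument also
removes one term from the inequality, allows a regularization parameter that does
not depend on the confidence level, and covers exponentially small failure
probabilities. We point out that a factor of $\sigma_Y$, present in the original
proof, is missing from the original definition of approximate dimension and
cannot be omitted.

\smallskip
\noindent\textbf{Keywords:} Functional regression, LASSO, Oracle inequality,
Maurey's empirical method.

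\smallskip
\noindent\textbf{Mathematics Subject Classification:} 62J07, 62G05, 60E15.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X=\{X(t):t\in\T\}$ be a stochastic process with distribution $\Pi$, and let
$Y$ be a real response with variance $\sigma_Y^2>0$ and regression function
$f_*(X)=\E(Y|X)$. Write $\|\cdot\|$ for the $L_2$-norm of a random variable, and put
$$
Z(t):=X(t)-\E X(t),\qquad d_X(t,t'):=\|Z(t)-Z(t')\|.
$$
Fix a finite Borel measure $\mu$ on $(\T,d_X)$ and set $\dotp uv:=\int uv\,d\mu$.
To a slope $\lambda\in L_1(\mu)$ and an intercept $a\in\R$ corresponds the
predictor $f_{\lambda,a}(X):=a+\dotp\lambda X$. Given independent copies
$(X_1,Y_1),\dots,(X_n,Y_n)$ of $(X,Y)$, a convex set $\mathbb D\subset L_1(\mu)$
containing $0$, and $\eps>0$, the continuous version of the LASSO \cite{Tib} is
\begin{equation}\label{lasso}
(\hat\lambda_\eps,\hat a_\eps)\in\argmin_{\lambda\in\mathbb D,\ a\in\R}
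\biggl[\frac1n\sum_{j=1}^n\bigl(Y_j-f_{\lambda,a}(X_j)\bigr)^2+\eps\|\lambda\|_1\biggr].
\end{equation}

The main theorem of Koltchinskii and Minsker \cite[Theorem 3.2]{KM} is an oracle
inequality with leading constant $1$ for this estimator. Their proof treats
linear, multiplier and quadratic empirical processes separately, on classes
localized by three parameters. It relies on Talagrand's majorizing measure
theorem \cite{Tal}, a multiplier bound of Mendelson, the bound of Dirksen
\cite{Dir} and Bednorz \cite{Bed} for squares, and Adamczak's concentration
inequality \cite{Ada}. The estimates are then made uniform in the three
parameters by peeling, and further arguments handle the intercept and
$\|\hat\lambda_\eps\|_1$.

We know of no other proof of this theorem. A general theory of norm-penalized
least squares was developed later by Lecu\'e and Mendelson \cite{LM}, and part of
the argument in \cite{KM} could now be replaced by the product process bounds of
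Mendelson \cite{Men} or Thompson \cite{Tho}. That would move the work into the
chaining proofs of those bounds, and one would still have to estimate the
chaining complexity of a convex hull.

The proof below uses none of these results, and no theorem on suprema of random
processes. The observation behind it is that the difference between the empirical
and the true inner product is \emph{bilinear}. If its two arguments are rounded
to a lattice independently and without bias, its mean does not change, so there
is no discretization error to control. On the lattice, Bernstein's inequality
and a union bound suffice. The resulting estimate is homogeneous, which makes
peeling unnecessary, and it applies to uncentered variables, which takes care of
the intercept.

Several ingredients are borrowed. Random rounding is a form of Maurey's empirical
method \cite{Pis}. Its combination with a weighted union bound over a lattice
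comes from the work of Barron and coauthors on $\ell_1$-penalties \cite{BHLL,CB};
see \cite{KT} for random design. Oliveira \cite{Oli} used Maurey's method to
extend lower bounds on quadratic forms from sparse vectors to all vectors, and
Bellec \cite{Bel} used it for localized widths of convex hulls. These are the
closest precedents of Lemma \ref{finite}. Switching from Bernstein's inequality
to the Cauchy--Schwarz inequality when the entropy exceeds $n$ is a standard
device \cite{KlM,Dir}. Using the normalized links of a chain as a dictionary is
Talagrand's idea \cite[Section 2.1]{Tal}. The first order condition and the cone
argument follow \cite{KLT,KM}, and the splitting of the design into a finite
dimensional part and a remainder is that of \cite{KM}. Our contribution is the
bilinear form of the rounding argument and the reduction of the whole theorem to it.

We work under the following hypotheses, all of which are in force in \cite{KM}.

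\begin{definition}
A closed subspace $\mathcal L\subset L_2(\mathbb P)$ is subgaussian with constant
$\Gamma$ if $\E e^{x\zeta}\le e^{\Gamma x^2\Var(\zeta)}$ for all
$\zeta\in\mathcal L$ and $x\in\R$.
\end{definition}

\begin{assumption}
The variables $Y-\E Y$ and $Z(t)$, $t\in\T$, lie in one such space $\mathcal L$.
\end{assumption}

Constants that depend on $\Gamma$ alone are called absolute; $C$ stands for such
a constant and may differ between occurrences. The closed span of the variables
$Z(t)$ is denoted by $\mathcal L_X$. Call a nested sequence $(\mathcal A_k)_{k\ge0}$
of partitions of $\T$ admissible if $\mathcal A_0=\{\T\}$ and $\mathcal A_k$ has
at most $2^{2^k}$ cells. With $\mathcal A_k(t)$ the cell containing $t$, let
$$
\gamma_2(\delta):=\inf_{(\mathcal A_k)}\ \sup_{t\in\T}\ \sum_{k\ge0}2^{k/2}
\bigl(\diam\mathcal A_k(t)\wedge\delta\bigr),\qquad 0\le\delta\le\infty,
$$
the infimum being over admissible sequences. As in \cite{KM}, let
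$S(\T):=\inf_t\|Z(t)\|+L_0\gamma_2(\infty)$, where $L_0$ is a numerical constant.
Its value affects only absolute constants, so we take $L_0\ge1$. Clearly,
\begin{equation}\label{gam}
\gamma_2(2\delta)\le2\gamma_2(\delta),\qquad \gamma_2(\delta)\le S(\T).
\end{equation}

\begin{assumption}
We have $\gamma_2(\infty)<\infty$; in particular, $\T$ is totally bounded. The
paths of $X$ and $Z$ are bounded and uniformly $d_X$-continuous, and the minimum
in \eqref{lasso} is attained.
\end{assumption}

\section{Alignment coefficient and approximate dimension}

We recall the two measures of sparsity used in \cite{KM}. For $u\in L_1(\mu)$,
write $Z_u:=\dotp uZ\in\mathcal L_X$. The subdifferential $\partial\|\lambda\|_1$
consists of the measurable $w:\T\to[-1,1]$ that equal $\sign\lambda$ almost
everywhere on $\{\lambda\ne0\}$. Put $\T_w:=\{t:|w(t)|\ge1/2\}$. For such $w$, we
have $\dotp w\lambda=\|\lambda\|_1$, and $\lambda=0$ almost everywhere outside
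$\T_w$. The \emph{alignment coefficient} is
\begin{equation}\label{align}
\fr a(w):=\sup\Bigl\{\dotp wu:\ \int_{\T\setminus\T_w}|u|\,d\mu\le16\dotp wu,\quad
\|Z_u\|\le1\Bigr\}.
\end{equation}
(In \cite{KM} the normalization is written in terms of $\|f_u\|_{L_2(\Pi)}$. It is
applied there to the centered functional $Z_u$, both in the comparison with the
reproducing kernel norm and in the proof of the main theorem.)

The Kolmogorov widths of the design on $\T_w$ are
$$
\rho_d(w):=\inf_{L\subset\mathcal L_X,\ \dim L\le d}\ \sup_{t\in\T_w}\dist(Z(t),L),
\qquad d=0,1,\dots,
$$
with distances in $L_2$ and $\sup\emptyset=0$. The \emph{approximate dimension} is
\begin{equation}\label{dim}
d_*(w,\lambda):=\min\Bigl\{d\ge0:\ \frac{\sigma_Y^2d}n\ge
\sigma_Y\|\lambda\|_1\frac{\gamma_2(\rho_d(w))}{\sqrt n}\Bigr\}.
\end{equation}
The number $d(w,\lambda)$ printed in \cite{KM} is defined in the same way, but
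without the factor $\sigma_Y$ on the right; see Remark \ref{scale}.

\section{Oracle inequalities}

The following is the statement that we prove.

\begin{theorem}\label{main}
For suitable absolute constants $\fr C,\fr c,D>0$, if $1\le s\le\fr cn$ and
\begin{equation}\label{eps}
\eps\ge D\frac{\sigma_YS(\T)}{\sqrt n},
\end{equation}
then, with probability at least $1-e^{-s}$,
\begin{align}\label{oracle}
\|f_{\hat\lambda_\eps,\hat a_\eps}-f_*\|_{L_2(\Pi)}^2\le
\inf\biggl[&\|f_{\lambda,a}-f_*\|_{L_2(\Pi)}^2+\frac12\eps^2\fr a^2(w)\\
&+\fr C\frac{\sigma_Y^2d}n
+\fr C\sigma_Y\|\lambda\|_1\frac{\gamma_2(\rho_d(w))}{\sqrt n}\biggr]
+\fr C\frac{\sigma_Y^2s}n.\nonumber
\end{align}
The infimum is over $\lambda\in\mathbb D$, $w\in\partial\|\lambda\|_1$, $a\in\R$
and integers $d\ge0$.
\end{theorem}

Taking $d=d_*(w,\lambda)$ and weakening the result gives Theorem 3.2 of \cite{KM}.

\begin{corollary}[Koltchinskii and Minsker]\label{cor}
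For suitable absolute constants $\fr C,\fr c,D>0$, let $s\ge1$ satisfy
$\bar s:=s+3\log(\log_2n+2)+3\le\fr c\sqrt n/\log n$, and let
$\eps\ge D\sigma_YS(\T)\sqrt{s/n}$. Then, with probability at least $1-e^{-s}$,
\begin{align}\label{KMineq}
\|f_{\hat\lambda_\eps,\hat a_\eps}-f_*\|_{L_2(\Pi)}^2\le
\inf_{\lambda,w,a}\biggl[&\|f_{\lambda,a}-f_*\|_{L_2(\Pi)}^2+2\eps^2\fr a^2(w)\\
&+\fr C\frac{\sigma_Y^2d_*(w,\lambda)}n+\fr C\frac{\|\lambda\|_1^2S^2(\T)}n\biggr]
+\fr C\frac{\sigma_Y^2\bar s}n.\nonumber
\end{align}
\end{corollary}

\begin{remark}\label{scale}
The two terms involving $d$ in \eqref{oracle} are the ones at which the proof in
\cite{KM} arrives in its Step 5, including the factor $\sigma_Y$. Thus
\eqref{KMineq} is the inequality established there. For the printed quantity
$d(w,\lambda)$, the choice $d=d(w,\lambda)$ bounds these two terms by
$\fr C(1+\sigma_Y)\sigma_Y^2d(w,\lambda)/n$. This gives the printed statement
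verbatim when $\sigma_Y\le1$. With no restriction on $\sigma_Y$ the printed
statement is false, as we show in Section \ref{example}.
\end{remark}

\begin{remark}
The term $\|\lambda\|_1^2S^2(\T)/n$ does not occur in \eqref{oracle}, so Theorem
3.3 of \cite{KM} also follows, without its assumption that $\mathbb D$ is bounded.
Condition \eqref{eps} does not involve $s$; for the finite dimensional LASSO, this
feature is known from \cite{BLT}.
\end{remark}

\section{Proof of the main result}

\subsection{Preliminaries}
Let $P$ be the distribution of $(X,Y)$ and $P_n$ the empirical distribution of the
sample. Let $\mathcal H$ be the linear span of $1$, $Y$ and $\mathcal L_X$. We view
its elements as functions of $(X,Y)$, so that $\|h\|^2=Ph^2$. On a finite
dimensional subspace of $\mathcal H$, values at the sample points are defined by
fixing versions of a basis; any two choices agree almost surely. Put
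$$
G(g,h):=(P_n-P)(gh).
$$
For fixed $g,h\in\mathcal H$ and $x>0$, Bernstein's inequality (Section
\ref{bern}) gives, with probability at least $1-2e^{-x}$,
\begin{equation}\label{B}
|G(g,h)|\le C\|g\|\,\|h\|\Bigl(\sqrt{\frac xn}+\frac xn\Bigr).
\end{equation}
We abbreviate $\sigma=\sigma_Y$, $S=S(\T)$ and
$(\hat\lambda,\hat a)=(\hat\lambda_\eps,\hat a_\eps)$.

\subsection{Proof of Theorem \ref{main}}

\textit{Step 1. Reduction to the bilinear form $G$.}
Let $\Psi$ be the expression in square brackets in \eqref{oracle}. It is not
random, and for $(\lambda,w,a,d)=(0,0,\E Y,0)$ it equals $\Var f_*(X)\le\sigma^2$.
It is therefore enough to prove the bound, with probability at least $1-e^{-s}$,
for each fixed $(\lambda,w,a,d)$ with $\Psi\le\sigma^2$. Indeed, as $\Psi$ decreases
to its infimum, the corresponding events decrease to the event \eqref{oracle}.

Fix such a quadruple, and put $\eta:=Y-f_{\lambda,a}(X)$ and
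$\gamma:=\gamma_2(\rho_d(w))$. We will have $\fr C\ge1$, so $\Psi\le\sigma^2$ implies
\begin{equation}\label{small}
\|\eta\|\le2\sigma,\qquad d\le\frac n{\fr C},\qquad
\frac{\gamma\|\lambda\|_1}{\sqrt n}\le\sigma,\qquad \fr a(w)<\infty.
\end{equation}
Define
\begin{gather*}
\hat h:=f_{\hat\lambda,\hat a}-f_{\lambda,a},\qquad
p:=\|\hat\lambda\|_1-\|\lambda\|_1,\qquad
\Delta:=\int_{\T\setminus\T_w}|\hat\lambda|\,d\mu,\\
\mathcal E:=\|f_{\hat\lambda,\hat a}-f_*\|^2-\|f_{\lambda,a}-f_*\|^2
=\|\eta-\hat h\|^2-\|\eta\|^2.
\end{gather*}
For $0<\tau<1$, compare $(\hat\lambda,\hat a)$ with
$(1-\tau)(\hat\lambda,\hat a)+\tau(\lambda,a)$ in \eqref{lasso}. By convexity of the
norm, $\tau\eps p\le P_n(\eta-\hat h+\tau\hat h)^2-P_n(\eta-\hat h)^2$. Dividing by
$\tau$ and letting $\tau\to0$ gives $\eps p\le2P_n(\eta\hat h-\hat h^2)$. Since
$\mathcal E+\|\hat h\|^2=-2P(\eta\hat h-\hat h^2)$, we obtain
\begin{equation}\label{basic}
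\mathcal E+\|\hat h\|^2+\eps p\le2G(\eta,\hat h)-2G(\hat h,\hat h).
\end{equation}

\medskip
\textit{Step 2. A bound on $G$ for finite dictionaries.}

\begin{lemma}\label{finite}
Let $\phi_1,\dots,\phi_J\in\mathcal H$ and $c_j:=\|\phi_j\|^2$, and suppose that
$\sum_je^{-c_j}\le1/2$. On the span of the $\phi_j$, define the norm
$$
|g|_\phi:=\min\Bigl\{\sum_jc_j|b_j|:\ g=\sum_jb_j\phi_j\Bigr\}.
$$
Let $s\ge1$. With probability at least $1-e^{-s}$, for all $g,h$ in this span and
all real $m\in[s,n]$,
$$
|G(g,h)|\le C\sqrt{\frac mn}\Bigl(\|g\|+\frac{|g|_\phi}{\sqrt m}\Bigr)
\Bigl(\|h\|+\frac{|h|_\phi}{\sqrt m}\Bigr).
$$
\end{lemma}

\begin{proof}
For $z\in\mathbb Z^J$, let
$$
g_z:=\sum_jz_j\phi_j,\qquad c(z):=\sum_jc_j|z_j|,\qquad r_z:=\sqrt{\frac{c(z)+s}n}.
$$
Then
$$
\sum_ze^{-c(z)}=\prod_j\frac{1+e^{-c_j}}{1-e^{-c_j}}
\le\prod_j(1-e^{-c_j})^{-2}\le\Bigl(1-\sum_je^{-c_j}\Bigr)^{-2}\le4.
$$
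Apply \eqref{B} to every pair $g_y,g_z$ with $x=c(y)+c(z)+s+4\le3n(r_y+r_z)^2$.
Outside an event of probability at most $32e^{-s-4}\le e^{-s}$, we get, for all
$y,z\in\mathbb Z^J$,
\begin{equation}\label{lat0}
|G(g_y,g_z)|\le C\|g_y\|\,\|g_z\|\bigl(r_y+r_z+(r_y+r_z)^2\bigr).
\end{equation}
Fix a sample for which this holds. We claim that
\begin{equation}\label{lat}
|G(g_y,g_z)|\le C\|g_y\|\,\|g_z\|\,(r_y+r_z+r_yr_z).
\end{equation}
This is clear if $r_y+r_z\le1$. For the other case, the diagonal of \eqref{lat0}
gives $P_ng_z^2\le C\|g_z\|^2(1+r_z)^2$ for all $z$. By the Cauchy--Schwarz
inequality, $|G(g_y,g_z)|\le C\|g_y\|\|g_z\|(1+r_y)(1+r_z)$, which implies
\eqref{lat} when $r_y+r_z>1$.

Now let $g,h\neq0$. By homogeneity, assume that $|g|_\phi=|h|_\phi=m$, and write
$g=\sum b_j\phi_j$ with $\sum c_j|b_j|=m$. Choose independent random integers
$y_j\in\{\lfloor b_j\rfloor,\lceil b_j\rceil\}$ with means $b_j$, and let $\E'$ denote
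expectation over the rounding. Then $\E'|y_j|=|b_j|$ and $\Var(y_j)\le|b_j|$, so
$$
\E'g_y=g,\qquad \E'\|g_y\|^2=\|g\|^2+\sum_jc_j\Var(y_j)\le\|g\|^2+m,\qquad
\E'r_y^2\le\frac{2m}n.
$$
By the Cauchy--Schwarz inequality,
$$
\E'\|g_y\|\le\|g\|+\sqrt m,\qquad
\E'\bigl(\|g_y\|r_y\bigr)\le(\|g\|+\sqrt m)\sqrt{2m/n}.
$$
Round $h$ to $g_z$ in the same way, independently of $y$. Bilinearity gives
$G(g,h)=\E'G(g_y,g_z)$. Each of the three terms in \eqref{lat} is a function of $y$
times a function of $z$. Hence
$$
|G(g,h)|\le C(\|g\|+\sqrt m)(\|h\|+\sqrt m)\Bigl(2\sqrt{\frac{2m}n}+\frac{2m}n\Bigr).
$$
This is the assertion, because $m\le n$ and
$\sqrt m=|g|_\phi/\sqrt m=|h|_\phi/\sqrt m$.
\end{proof}

\textit{Step 3. A bound on $G$ for the design process.}
What remains in order to apply Lemma \ref{finite} is the deterministic choice of a
dictionary.

\begin{lemma}\label{process}
Let $V\subset\mathcal H$ be a finite dimensional subspace, and let $\rho\ge0$ be such
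that $\dist(Z(t),V)\le\rho$ for $t\in\T_w$. Put
$$
N(u):=\gamma_2(\rho)\int_{\T_w}|u|\,d\mu+S\int_{\T\setminus\T_w}|u|\,d\mu .
$$
Let $s\ge1$. With probability at least $1-e^{-s}$, for all $u,v\in L_1(\mu)$,
$g\in V+Z_u$, $h\in V+Z_v$ and all real $m\in[\dim V+s,n]$,
\begin{equation}\label{key}
|G(g,h)|\le K\sqrt{\frac mn}\Bigl(\|g\|+\frac{N(u)}{\sqrt m}\Bigr)
\Bigl(\|h\|+\frac{N(v)}{\sqrt m}\Bigr),
\end{equation}
where $K\ge1$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $T_1:=\T_w$, $T_2:=\T\setminus\T_w$, $\delta_1:=\rho$ and $\delta_2:=\infty$. If
one of the sets is empty, omit it throughout. Fix $t_i\in T_i$, and let $W$ be the
span of $V$, $Z(t_1)$ and $Z(t_2)$. Its dimension is at most $q:=\dim V+2$, and
$q\le2m$ for every $m$ under consideration. Let $Q$ be the orthogonal projection
onto $W$, and put $U(t):=Z(t)-QZ(t)$. Then
\begin{equation}\label{U}
U(t_i)=0,\qquad\|U(t)-U(t')\|\le2\bigl(d_X(t,t')\wedge\delta_i\bigr),\quad t,t'\in T_i.
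\end{equation}
Choose admissible sequences $(\mathcal A^i_k)$ such that
\begin{equation}\label{adm}
\sum_{k\ge0}2^{k/2}\bigl(\diam\mathcal A^i_k(t)\wedge\delta_i\bigr)\le2\gamma_2(\delta_i),
\qquad t\in\T.
\end{equation}
(If $\gamma_2(\delta_i)=0$, then $\diam\T\wedge\delta_i=0$ and any sequence will do.)

We first take a finite set $F\subset\T$ containing the points $t_i$, and prove
\eqref{key} for weights $u,v\in\R^F$. Here $Z_u=\sum_{t\in F}u_tZ(t)$, and the
integrals in $N(u)$ are read as sums.

For $t\in F\cap T_i$, choose $\pi_k(t)\in F\cap T_i\cap\mathcal A^i_k(t)$ depending
only on $i$, $k$ and the cell, with $\pi_0(t)=t_i$. Consider the links
$$
\ell_k(t):=U(\pi_k(t))-U(\pi_{k-1}(t)),\qquad k\ge1.
$$
As the partitions are nested, there are at most $2^{2^k}$ links of level $k$ for
each $i$. By \eqref{U} and \eqref{adm}, $U(\pi_k(t))\to U(t)$. Since $F$ is finite,
equality holds for large $k$. Thus only finitely many links are nonzero, and
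$U(t)=\sum_k\ell_k(t)$.

The dictionary consists of the nonzero links, those of level $k$ rescaled to norm
$2^{(k+1)/2}$, together with a $1/2$-net of the unit sphere of $W$, of cardinality
at most $5^q$, rescaled to norm $\sqrt{3q}$. Lemma \ref{finite} applies, since
$$
\sum_je^{-c_j}\le2\sum_{k\ge1}(2e^{-2})^{2^k}+(5e^{-3})^q\le\frac14+\frac14.
$$
Every multiple $g$ of $\phi_j$ satisfies $|g|_\phi\le\|\phi_j\|\,\|g\|$. Hence, by
\eqref{U} and \eqref{adm},
$$
|U(t)|_\phi\le\sum_{k\ge1}2^{(k+1)/2}\|\ell_k(t)\|\le8\gamma_2(\delta_i),
\qquad t\in F\cap T_i.
$$
Each unit vector of $W$ has inner product at least $1/2$ with some point of the
net, so the convex hull of the net contains the ball of radius $1/2$ in $W$.
Therefore $|g|_\phi\le2\sqrt{3q}\,\|g\|\le5\sqrt m\,\|g\|$ for $g\in W$. Any
$g\in V+Z_u$ equals $Qg+\sum_tu_tU(t)$, and so
$$
|g|_\phi\le5\sqrt m\,\|g\|+8N(u).
$$
Lemma \ref{finite} now gives \eqref{key} for weights on $F$, with $K$ independent
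of $F$.

To finish, take such sets $F_1\subset F_2\subset\cdots$ with $F_j\cap T_i$ a
$1/j$-net of $T_i$. The events that \eqref{key} holds for all weights on $F_j$
decrease with $j$, so their intersection has probability at least $1-e^{-s}$. Given
$u\in L_1(\mu)$, move the mass $u\,d\mu$ from each $t\in T_i$ to the nearest point of
$F_j\cap T_i$, breaking ties in a fixed order. The resulting weights $u^{(j)}$
satisfy $N(u^{(j)})\le N(u)$ and $\|Z_{u^{(j)}}-Z_u\|\le\|u\|_1/j$. By uniform
continuity of the paths, $Z_{u^{(j)}}\to Z_u$ at each sample point as well. Do the
same for $v$ and pass to the limit in \eqref{key}.
\end{proof}

\textit{Step 4. Bounds for $G(\eta,\hat h)$, $G(\hat h,\hat h)$ and $\|\hat\lambda\|_1$.}
Let $\rho:=2\rho_d(w)$, and choose $L\subset\mathcal L_X$ with $\dim L\le d$ and
$\dist(Z(t),L)\le\rho$ on $\T_w$. This is possible also when $\rho_d(w)=0$, since then
any $d+1$ of these variables are linearly dependent. Let $V$ be the span of $L$, $1$,
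$Y$ and $\eta$. From now on we work on the event of Lemma \ref{process}.

Note that $\hat h\in V+Z_{\hat\lambda-\lambda}$. Put
$$
\hat N:=N(\hat\lambda-\lambda),\qquad m_0:=d+s+3,\qquad m_1:=n/(16K)^2.
$$
By \eqref{small}, $m_0\le n/\fr C+4\fr cn\le m_1$ if $\fr C$ is large and $\fr c$ is
small. Inequality \eqref{key} with $m=m_0$ and with $m=m_1$ gives, respectively,
\begin{align*}
|G(\eta,\hat h)|&\le\frac{2K\sigma}{\sqrt n}\bigl(\sqrt{m_0}\,\|\hat h\|+\hat N\bigr)
\le\frac18\|\hat h\|^2+8K^2\frac{\sigma^2m_0}n+2K\frac{\sigma\hat N}{\sqrt n},\\
|G(\hat h,\hat h)|&\le\frac1{16}\Bigl(\|\hat h\|+16K\frac{\hat N}{\sqrt n}\Bigr)^2
\le\frac18\|\hat h\|^2+32K^2\frac{\hat N^2}n.
\end{align*}
Substituting in \eqref{basic}, we get
\begin{equation}\label{mid}
\mathcal E+\frac12\|\hat h\|^2+\eps p\le
C\Bigl(\frac{\sigma^2(d+s)}n+\frac{\sigma\hat N}{\sqrt n}+\frac{\hat N^2}n\Bigr).
\end{equation}
Next, compare $(\hat\lambda,\hat a)$ with $(0,\E Y)$ in \eqref{lasso}, and apply
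\eqref{key} with $g=h=Y-\E Y\in V$. This gives
\begin{equation}\label{norm}
\eps\|\hat\lambda\|_1\le P_n(Y-\E Y)^2\le(1+K)\sigma^2.
\end{equation}

\medskip
\textit{Step 5. Conclusion.}
Let $B:=p_++\Delta$, where $p_+=\max(p,0)$. Since
$\|\hat\lambda-\lambda\|_1\le2\|\lambda\|_1+p_+$ and $\lambda$ vanishes outside $\T_w$,
\eqref{gam} and \eqref{norm} yield
$$
\hat N\le4\gamma\|\lambda\|_1+SB,\qquad
B\le2\|\hat\lambda\|_1\le\frac{2(1+K)\sigma^2}\eps.
$$
Using $\gamma\|\lambda\|_1/\sqrt n\le\sigma$ from \eqref{small} and
$\sigma S/\sqrt n\le\eps/D$ from \eqref{eps}, we find
$$
\frac{\sigma\hat N}{\sqrt n}+\frac{\hat N^2}n\le
36\frac{\sigma\gamma\|\lambda\|_1}{\sqrt n}+\Bigl(\frac1D+\frac{4(1+K)}{D^2}\Bigr)\eps B.
$$
The constant in \eqref{mid} depends only on $K$. So, if $D$ and $\fr C$ are large
enough,
\begin{equation}\label{last}
\mathcal E+\frac12\|\hat h\|^2\le R+\eps\Bigl(\frac{p_++\Delta}5-p\Bigr),\qquad
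R:=\fr C\Bigl(\frac{\sigma^2(d+s)}n+\frac{\sigma\gamma\|\lambda\|_1}{\sqrt n}\Bigr).
\end{equation}

We have to show that $\mathcal E\le R+\frac12\eps^2\fr a^2(w)$, so assume that
$\mathcal E>R$. Then \eqref{last} forces $5p\le p_++\Delta$, whence $p_+\le\Delta/4$.
Put $A:=\dotp w{\lambda-\hat\lambda}$. Since $|w|\le1$ everywhere and $|w|<1/2$
outside $\T_w$,
$$
p+A=\int_\T\bigl(|\hat\lambda|-w\hat\lambda\bigr)d\mu\ge\frac\Delta2.
$$
It follows that $\Delta\le4A$. Thus $\lambda-\hat\lambda$ lies in the cone in
\eqref{align}, and
$A\le\fr a(w)\|Z_{\lambda-\hat\lambda}\|\le\fr a(w)\|\hat h\|$. Finally,
$(p_++\Delta)/5-p\le\Delta/4-p\le A$, so \eqref{last} gives
$$
\mathcal E\le R+\eps\,\fr a(w)\|\hat h\|-\frac12\|\hat h\|^2\le R+\frac12\eps^2\fr a^2(w).
$$
This proves Theorem \ref{main}. \qed

\appendix

\section{Technical background and an example}

\subsection{Bernstein's inequality}\label{bern}
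For $\alpha=1,2$, let
$\|\zeta\|_{\psi_\alpha}:=\inf\{b>0:\E\exp(|\zeta/b|^\alpha)\le2\}$. Bernstein's
inequality \cite[Section 2.8]{Ver} states that, for independent copies
$\zeta_1,\dots,\zeta_n$ of $\zeta$, all $x>0$ and a numerical constant $C$,
$$
\mathbb P\biggl\{\Bigl|\frac1n\sum_{j=1}^n\zeta_j-\E\zeta\Bigr|>
C\|\zeta\|_{\psi_1}\Bigl(\sqrt{\frac xn}+\frac xn\Bigr)\biggr\}\le2e^{-x}.
$$
If $h\in\mathcal H$, then $h-\E h\in\mathcal L$ and $|\E h|\le\|h\|$, so
$\|h\|_{\psi_2}\le C\|h\|$. Together with
$\|gh\|_{\psi_1}\le\|g\|_{\psi_2}\|h\|_{\psi_2}$, this gives \eqref{B}.

\subsection{The normalization of the approximate dimension}\label{example}
We show that \eqref{KMineq} cannot hold with absolute constants if $d_*(w,\lambda)$
is replaced by $d(w,\lambda)$, that is, if the factor $\sigma_Y$ on the right of
\eqref{dim} is dropped. This is not used in the proof above.

Let $\T=\{1,\dots,J\}$ with counting measure, where $J$ is large. Take
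$\mathbb D=\R^J$, $s=3$ and $n=M=J^2$. With independent standard normal variables
$\xi,\zeta_0,\dots,\zeta_J$ and a parameter $\theta\in\{0,1\}^J$, put
$$
X(j):=\zeta_0+\zeta_j,\qquad\lambda:=M\theta/J,\qquad Y:=\dotp\lambda X+M\xi.
$$
Then $\|Z_u\|^2=(\sum u_j)^2+\sum u_j^2$. Hence $w\equiv1$ is a subgradient at
$\lambda$ with $\fr a(w)\le1$. Moreover, $\|\lambda\|_1\le M$,
$M^2\le\sigma_Y^2\le3M^2$ and $S\le C\sqrt{\log J}$. For large $J$,
$$
\sigma_Y^2/n\ge J^2\ge JS\ge\|\lambda\|_1S/\sqrt n,
$$
so $d(w,\lambda)\le1$.

The value $\eps=3DMS/J$ is allowed and does not depend on $\theta$. The modified
inequality would give $\sum_j(J\hat\lambda_j/M-\theta_j)^2\le C\log J$ with
probability at least $1-e^{-3}$. Rounding $J\hat\lambda/M$ to $\{0,1\}^J$ would then
estimate every $\theta$ with at most $4C\log J+e^{-3}J$ wrong coordinates in
expectation.

On the other hand, if two values of $\theta$ differ only in coordinate $j$, the
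Kullback--Leibler divergence between the laws of the samples is
$n\E X(j)^2/(2J^2)=1$. By Pinsker's inequality, their total variation distance is at
most $2^{-1/2}$. For uniformly distributed $\theta$, any estimator therefore gets
each coordinate wrong with probability at least $(1-2^{-1/2})/2>0.14$ (this is
Assouad's argument). Since $e^{-3}<0.05$, we have a contradiction for large $J$.

\end{document}
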